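\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\hA}{\hat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Deformations of generalised bi-Hamiltonian structures]{Deformations of semisimple generalised bi-Hamiltonian structures and bi-flat F-manifolds}
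\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dispersive deformations of the generalised bi-Hamiltonian structures of hydrodynamic type of Lorenzoni and Wang. For every semisimple structure the problem splits into local problems, one for each canonical coordinate, governed by the exponents of the Gauss-Manin connection. If no exponent equals $-1$ or a rational number in $(-\frac12,0]$, the deformations are unobstructed and are classified by central invariants of KdV and of Burgers type. This classification fails for the exponent $-1$ and for every rational exponent in $(-\frac12,-\frac13]$. As an application, the principal hierarchy of every semisimple bi-flat F-manifold has non-trivial generalised bi-Hamiltonian deformations with functional parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Hamiltonian operator of hydrodynamic type
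\[
P^{ij}=g^{ij}(u)\p_x+\sum_k\Gamma^{ij}_k(u)u^k_x,\qquad \det g\neq0,
\]
amounts to a flat metric \cite{DN84}, and all its dispersive deformations are Miura-trivial \cite{Ge02,DMS,DZ01}. Compatible pairs of such operators do have moduli. In the semisimple case, Dubrovin, Liu and Zhang proved that a deformation is determined by $n$ functions of one variable, the central invariants \cite{LZ05,DLZ06}. Carlet, Posthuma and Shadrin proved that these functions can be prescribed arbitrarily \cite{CPS} (see also \cite{LZ13,CKS}). These theorems underlie the Dubrovin-Zhang approach to the hierarchies of Dubrovin-Frobenius manifolds.

Bi-flat F-manifolds carry no metric in general. To extend the approach to them, Lorenzoni and Wang \cite{LW} replaced Hamiltonian operators by odd derivations of square zero. Their main theorem attaches to a bi-flat F-manifold and a constant $\nu$ a generalised bi-Hamiltonian structure of hydrodynamic type, compatible with the principal hierarchy. The first problem they pose is to classify generalised (bi-)Hamiltonian structures and hierarchies beyond the dispersionless limit.

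The closest earlier results are the following. Liu, Wang and Zhang \cite{LWZ} computed most of the relevant cohomology when the undeformed structure is an ordinary semisimple bi-Hamiltonian structure. Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR} deformed the principal hierarchies of semisimple flat F-manifolds by double ramification hierarchies, which depend on finitely many parameters. Non-Hamiltonian integrable deformations with functional parameters were computed, to low orders, for scalar viscous conservation laws in \cite{ALM} and for some two-dimensional bi-flat F-manifolds in \cite{AL18}.

In this paper we treat semisimple generalised bi-Hamiltonian structures to all orders in the dispersion parameter. The Gauss-Manin connection of such a structure has a simple pole on each hypersurface $u^i=\la$, with residue $R_i\otimes du^i$ for a vector field $R_i$. We call $c_i=1+R_i(u^i)$ the $i$-th \emph{exponent}. It depends only on $u^i$, and it equals $\frac12$ in the Hamiltonian case. Put
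\begin{equation}\label{Sigma}
\Sigma=\{-1\}\cup\bigl(\mathbb Q\cap(-\tfrac12,0]\bigr).
\end{equation}
Our results are as follows.
\begin{itemize}
\item With no assumption on the exponents, deformations correspond bijectively, up to equivalence, to $n$-tuples of deformations over the formal neighbourhoods of the hypersurfaces $u^i=\la$ (Theorem \ref{localisation}).
\item If the exponents avoid $\Sigma$, the equivalence classes of deformations are in bijection with the collections of functions $B_i(u^i)$, $C_i(u^i)$ such that
\[
B_iR_i=0,\qquad (2c_i-1)C_i=0
\]
(Theorem \ref{classification}). In particular the structure is rigid if the exponents also avoid $\frac12$ and $1$.
\item A restriction on the exponents is necessary. For the exponent $-1$, and for every rational exponent in $(-\frac12,-\frac13]$, there are structures with new functional parameters in infinitely many orders (Theorem \ref{exceptional}). We do not decide which rational numbers in $(-\frac13,0]$ must be excluded.
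\item The hydrodynamic flows extend to commuting generalised bi-Hamiltonian flows of the deformations above (Theorem \ref{hierarchy}). This gives non-trivial deformations with functional parameters of the principal hierarchy of every semisimple bi-flat F-manifold (Corollary \ref{biflat}).
\end{itemize}

The use of a complex of polynomials in $\la$ is due to Liu and Zhang \cite{LZ13}, and the role of the hypersurfaces $u^i=\la$ is visible in the spectral sequences of \cite{CPS,CKS,LWZ}. Here we localise the differential graded Lie algebra itself, so that obstructions are localised too. The local problems belong to the cohomology theory of vector fields on the line. We borrow from that theory the weight argument and the two classical cocycles which produce $B_i$ and $C_i$ (see \cite{FF,Fu}).

\section{Generalised Hamiltonian structures on infinite jet spaces}
We work on a product $U=I_1\times\dots\times I_n$ of bounded open intervals, with coordinates $u^1,\dots,u^n$ and $\p_i=\p/\p u^i$. The undeformed structures are assumed smooth near the closure of $U$. There is no summation convention.

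\subsection{Derivations and deformations}
Let $\hA=C^\infty(U)[u^{i,s+1},\theta^{i,s}:s\geq0]$, where the $\theta^i$ are odd, $u^{i,s}=\p_x^su^i$ and $\theta^{i,s}=\p_x^s\theta^i$. The super degree counts odd variables and the differential degree counts $x$-derivatives. The \emph{order} is the differential degree minus the super degree.

Let $K$ be the graded Lie algebra of derivations of $\hA$ commuting with $\p_x$, and let $K^p_{(N)}$ be its part of super degree $p\geq-1$ and order $N$. An element $X\in K^p_{(N)}$ is given by arbitrary values $Xu^i$, of super degree $p$ and order $N$, and $X\theta^i$, of super degree $p+1$ and order $N-1$. Thus $K^p_{(N)}$ is a free $C^\infty(U)$-module of finite rank.

Following \cite{LW}, a generalised Hamiltonian structure is an element $D\in K^1$ with $D^2=0$. A generalised bi-Hamiltonian structure is a pair $(D_0,D_1)$ such that $D_\la=D_1-\la D_0$ has square zero for all $\la$. A derivation $X\in K^0$ is a generalised bi-Hamiltonian system if $X=[D_0,\omega_0]=[D_1,\omega_1]$ with $\omega_0,\omega_1\in K^{-1}$.

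\begin{definition}
A deformation of a generalised bi-Hamiltonian structure $(D_0,D_1)$ of order zero is a pair
\[
\tilde D_a=D_a+\sum_{N\geq1}\e^NX_{a,N},\qquad X_{a,N}\in K^1_{(N)},\quad a=0,1,
\]
such that $\tilde D_\la=\tilde D_1-\la\tilde D_0$ has square zero. Two deformations are equivalent if they are conjugate by $\exp(\sum_{N\geq1}\e^NY_N)$ with $Y_N\in K^0_{(N)}$.
\end{definition}
These automorphisms combine a Miura transformation of the $u^i$ with an independent linear differential transformation of the $\theta^i$. The power of $\e$ is determined by the order, and we often omit it.

\subsection{Structures of hydrodynamic type}
An element $D\in K^1_{(0)}$ is of hydrodynamic type if the matrix $g$ of the coefficients of $\theta^j_x$ in $Du^i$ is invertible. With $\psi=g\theta$, there is then a unique affine connection $\nabla$ such that $Du=\nabla_x\psi$.

\begin{theorem}[{\cite[\S4.3]{LW}}]\label{LWthm}
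Such a derivation has square zero if and only if $\nabla$ is flat and torsionless and, in terms of its Christoffel symbols,
\begin{equation}\label{hydro}
Du^i=\psi^i_x+\sum_{j,k}\Gamma^i_{jk}u^j_x\psi^k,\qquad D\psi^i=-\sum_{j,k}\Gamma^i_{jk}(Du^j)\psi^k .
\end{equation}
\end{theorem}
The second formula is the covariant form of the identities which determine $D\theta$ in \cite{LW}. In flat coordinates $t$, \eqref{hydro} reads $Dt=\psi_x$, $D\psi=0$.

We shall need more general coefficients. Let $D$ depend on a parameter $\la$, and let $\mathcal R$ be a ring of functions of $(u,\la)$ which is stable under the $\p_i$ and contains the entries of $g^{\pm1}$ and $\Gamma$. Let $\cM$ be an $\mathcal R$-module with commuting operators $\p_i$ satisfying the Leibniz rule. We write $\otimes\cM$ for taking coefficients in $\cM$, and $\Omega$ for the space of vector-valued differential forms.

\begin{lemma}\label{transitive}
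The complex $(\hA\otimes\cM,D)$ is acyclic in positive orders, and in order zero it is quasi-isomorphic to the de Rham complex of $\cM$. The complex $(K_{(N)}\otimes\cM,\ad D)$ is acyclic for $N\geq2$, and
\[
H^p(K_{(1)}\otimes\cM)\cong H^{p+1}(\Omega\otimes\cM,d_\nabla).
\]
\end{lemma}
\begin{proof}
By \eqref{hydro}, we can take $\psi^i$, $Du^i$ and $u^{i,s}$, $Du^{i,s}$ ($s\geq1$) as free generators over $\mathcal R$. The commutator of $D$ with $\sum_i\sum_{s\geq1}u^{i,s}\p/\p(Du^{i,s})$ counts the generators with $s\geq1$. Hence the complex retracts onto the subcomplex generated by the $Du^i$, of order $0$, and the $\psi^i$, of order $-1$. This proves the first statement. The same argument applies to vector fields with coefficients in $\hA\otimes\cM$, with the differential $D^\nabla V^i=DV^i+\sum\Gamma^i_{jk}(Du^j)V^k$. In order zero it gives $(\Omega\otimes\cM,d_\nabla)$.

Identify $X\in K^p$ with the two vector fields
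\[
X^u=(Xu^i),\qquad X^\psi=\Bigl(X\psi^i+\sum\Gamma^i_{jk}(Xu^j)\psi^k\Bigr).
\]
Then
\[
[D,X]^u=D^\nabla X^u-(-1)^p\nabla_xX^\psi,\qquad [D,X]^\psi=D^\nabla X^\psi ,
\]
because both sides are covariant and agree in flat coordinates. These are identities between differential operators over $\mathcal R$, so they hold with coefficients in $\cM$. Since $X^u$ has order $N$ and $X^\psi$ has order $N-1$, the second statement follows.
\end{proof}

For $\cM=C^\infty(U)$ the Poincar\'e lemma gives
\begin{equation}\label{Darboux}
H^p(K_{(N)},\ad D)=0\qquad\text{for } N\geq1,\quad (p,N)\neq(-1,1).
\end{equation}
In particular, every deformation of a single generalised Hamiltonian structure of hydrodynamic type is trivial.

\subsection{Comparison of deformation problems}
Let $\mathfrak g=\prod_{N\geq1}\mathfrak g_{(N)}$ be a differential graded Lie algebra, graded also by an order which the differential $d$ preserves. Let $\Def(\mathfrak g)$ be the set of solutions $x\in\mathfrak g^1$ of $dx+\frac12[x,x]=0$, modulo the action
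\[
e^a\cdot x=e^{\ad a}x-\frac{e^{\ad a}-1}{\ad a}\,da,\qquad a\in\mathfrak g^0.
\]
If $x$ and $e^a\cdot x$ have order $\geq N$, then so does $da$. Hence their terms of order $N$ are cohomologous.

We call an order-preserving morphism $f\colon\mathfrak g\to\mathfrak h$ \emph{admissible} if it is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$. Equivalently, for $p=0,1$:
\begin{equation}\label{cone}
\begin{gathered}
\text{if } a\in\mathfrak g^{p+1},\ b\in\mathfrak h^p,\ da=0,\ f(a)=db,\\
\text{then } a=da',\ b=f(a')+db'\ \text{ for some } a',b'.
\end{gathered}
\end{equation}
The next lemma is a graded version of the principle of Goldman and Millson \cite{GM}.

\begin{lemma}\label{GMlemma}
An admissible morphism induces a bijection $\Def(\mathfrak g)\to\Def(\mathfrak h)$. A solution of order $\geq N$ comes from a solution of order $\geq N$.
\end{lemma}
\begin{proof}
Let $y$ be a solution in $\mathfrak h$, and let $x\in\mathfrak g^1$ be such that $dx+\frac12[x,x]$ and $f(x)-y$ have order $\geq N$. Their terms $a$, $b$ of order $N$ satisfy the hypothesis of \eqref{cone}. Replacing $x$ by $x-a'$ and $y$ by $e^{-b'}\cdot y$ increases $N$. Starting from $x=0$, this process converges and proves surjectivity, together with the last statement.

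Now let $x,x'$ be solutions with $e^{b}\cdot f(x)=f(x')$, where $x-x'$ and $b$ have order $\geq N$. Apply \eqref{cone} to their terms of order $N$. Replace $x$ by $e^{a'}\cdot x$, and $e^b$ by $e^be^{-db'-[f(x),b']}e^{-f(a')}$. The middle factor fixes $f(x)$, so the relation is preserved and $N$ increases. The product of the $e^{a'}$ converges and maps $x$ to $x'$.
\end{proof}

\section{Semisimple structures and bi-flat F-manifolds}
\subsection{The exponents}
Let $(D_0,D_1)$ be a generalised bi-Hamiltonian structure of hydrodynamic type. Choose the odd variables so that $D_0u=\nabla_x\theta$. Then $D_1u=\nabla^*_x(L\theta)$, where $(L,\nabla,\nabla^*)$ are the geometric data of \cite{LW}. We call the structure \emph{semisimple} if $L=\mathrm{diag}(u^1,\dots,u^n)$ in suitable coordinates, with $u^1,\dots,u^n$ distinct and non-zero on $\overline U$. Let $A^k_{ij}$ be the Christoffel symbols of $\nabla$.

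\begin{proposition}\label{canonical}
The semisimple structures are exactly the pencils $D_\la$ given by \eqref{hydro} with
\begin{equation}\label{GMconn}
\psi^i=(u^i-\la)\theta^i,\qquad \Gamma^k_{ij}=A^k_{ij}+\frac{\delta_{ij}R^k_i}{u^i-\la},
\end{equation}
where $A^k_{ij}=A^k_{ji}$ and $R_i=\sum_kR^k_i\p_k$ are such that
\begin{itemize}
\item[(a)] the connection $\nabla^\la$ with symbols $\Gamma^k_{ij}$ is flat for all $\la$;
\item[(b)] $\Gamma^i_{jk}|_{\la=u^i}=0$ whenever $j\neq i$ and $k\neq i$.
\end{itemize}
\end{proposition}
\begin{proof}
With $\Delta=\nabla^*-\nabla$, the connection of $D_\la$ is
\[
\nabla^\la_XY=\nabla_XY+\Delta\bigl(X,L(L-\la)^{-1}Y\bigr).
\]
It is torsionless, so $\Delta(\p_i,\p_j)=0$ for $i\neq j$. This gives \eqref{GMconn} with $R_i=u^i\Delta(\p_i,\p_i)$, and (a) holds by Theorem \ref{LWthm}.

It remains to show that the derivation defined by \eqref{hydro} and \eqref{GMconn} is linear in $\la$ if and only if (b) holds. The functions $G^i_{jk}=(u^k-\la)\Gamma^i_{jk}$ are linear in $\la$, and
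\begin{equation}\label{Du}
\begin{aligned}
D_\la u^i&=(u^i-\la)\theta^i_x+u^i_x\theta^i+\sum_{j,k}G^i_{jk}u^j_x\theta^k,\\
(u^i-\la)D_\la\theta^i&=-(D_\la u^i)\theta^i-\sum_{j,k}G^i_{jk}(D_\la u^j)\theta^k .
\end{aligned}
\end{equation}
So $D_\la$ is linear in $\la$ exactly when the last right-hand side vanishes at $\la=u^i$. Its coefficient of $\theta^j_x\theta^k$, $j\neq i$, is $-(u^j-\la)G^i_{jk}$, so (b) is necessary. Conversely, assume (b), set $\la=u^i$ and put $\xi=\theta^i+\sum_kG^i_{ik}\theta^k$. Then $D_\la u^i=u^i_x\xi$, and the right-hand side is $-u^i_x\xi\xi=0$.
\end{proof}

\begin{remark}
The connection $\nabla^\la$ is the Gauss-Manin connection of \cite{ALGM,LW}. Condition (b) does not follow from (a): take $R_i=0$ and a flat connection with $A^1_{22}\neq0$. It should therefore be added to the flatness criterion of \cite[\S4.5]{LW}, which we do not use.
\end{remark}

The \emph{exponents} are the functions $c_i=1+R^i_i$. By (a), the form $\sum_iR^i_i\,du^i/(u^i-\la)$ is closed for all $\la$. Hence $c_i$ depends only on $u^i$.

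By (b), on the hypersurface $u^i=\la$ we have $\nabla^\la_jdu^i=-A^i_{ij}du^i$ for $j\neq i$. Flatness then gives positive functions $H_i$ with
\[
\p_j\log H_i=A^i_{ij},\qquad j\neq i.
\]
We fix such functions. For an ordinary bi-Hamiltonian structure, $\nabla^\la$ is the Levi-Civita connection of a metric $\sum_i\pm H_i^2(du^i)^2/(u^i-\la)$, so $c_i=\frac12$.

\subsection{Hydrodynamic flows}
Let $v=(v^1,\dots,v^n)$ solve Tsarev's system
\begin{equation}\label{Tsarev}
\p_jv^i=A^i_{ij}(v^j-v^i),\qquad j\neq i.
\end{equation}

\begin{lemma}\label{flows}
The flow $u^i_t=v^iu^i_x$ extends to a derivation $X_v\in K^0_{(1)}$ which commutes with both $D_0$ and $D_1$. These derivations commute with each other.
\end{lemma}
\begin{proof}
By \eqref{Tsarev} and (b), $V=\mathrm{diag}(v^i)$ satisfies $d_{\nabla^\la}V=0$. In flat coordinates $t$ of $\nabla^\la$ we thus have $V=\p W/\p t$ locally, and the derivation $Xt=\p_xW$, $X\psi=D_\la W$ commutes with $D_\la$. In the notation of the proof of Lemma \ref{transitive}, it is given by $X^u=Vu_x$ and $X^\psi=VD_\la u$. By (b), $G^i_{jj}=(u^i-\la)A^i_{jj}$ for $j\neq i$, and we find
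\[
X\theta^i=v^i\theta^i_x+\sum_j(v^i-v^j)u^j_x\bigl(A^i_{ij}\theta^i+A^i_{jj}\theta^j\bigr).
\]
So $X$ does not depend on $\la$. The commutator of two such derivations annihilates the $u^i$ by \eqref{Tsarev} (see \cite{Ts}). It commutes with $D_0$, so it also annihilates the $\theta^i$.
\end{proof}

\subsection{Bi-flat F-manifolds}\label{secbiflat}
Consider a semisimple bi-flat F-manifold in canonical coordinates, with $L=E\circ$ and with second connection $\nabla^*+\nu*$. The Gauss-Manin connection of these data is flat \cite{ALGM}. By the formulas recalled in \cite[\S4.6]{LW}, for distinct $i,j,k$ we have $A^i_{jk}=0$, $A^i_{jj}=-A^i_{ij}$, and
\begin{equation}\label{delta}
R^i_j=(u^j-u^i)A^i_{ij},\qquad c_i=\nu-\delta_i,\qquad \delta_i:=\sum_{l\neq i}(u^l-u^i)A^i_{il}.
\end{equation}
Thus (b) holds, and Proposition \ref{canonical} gives the generalised bi-Hamiltonian structure of \cite{LW}. The $\delta_i$ are constants, since they depend only on $u^i$ and are annihilated by $e=\sum_j\p_j$. The flows of the principal hierarchy are among the $X_v$.

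\subsection{Symbols}\label{secsymbols}
The following invariants are those of \cite{DLZ08,AL18}. Let $\mathfrak m$ be the ideal generated by the $u^{j,s}$, $s\geq1$, and write $\zeta$ for $\e\p_x$. For a deformation $\tilde D_\la$ and a flow $\tilde X=X_v+O(\e)$, define matrices $P$, $M$ by
\[
\tilde D_\la u\equiv P(u,\la,\zeta)\theta_x\mod\mathfrak m,\qquad \tilde Xu\equiv M(u,\zeta)u_x\mod\mathfrak m^2 .
\]
An equivalence $g$ preserves $\mathfrak m$. It satisfies $gu_x\equiv G_1(u,\zeta)u_x$ modulo $\mathfrak m^2$ and $g^{-1}\theta\equiv G_2(u,\zeta)\theta$ modulo $\mathfrak m$, with $G_1,G_2=1+O(\zeta)$. Conjugation by $g$ replaces $P$ by $G_1PG_2$ and $M$ by $G_1MG_1^{-1}$. Hence the eigenvalues of $M$ and the roots
\[
\la_i(u,\zeta)=u^i+O(\zeta)
\]
of $\det P=0$ are invariants. The same computation applies when the coefficients of $g$ are power series in $u^i-\la$, in which one may substitute $\la=\la_i$.

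\section{Main results}
From now on $(D_0,D_1)$ is a semisimple generalised bi-Hamiltonian structure of hydrodynamic type.

\subsection{Localisation at the canonical coordinates}
Put
\[
\cO=C^\infty(U)[\la],\qquad \cO_i=C^\infty(U)[[u^i-\la]],\qquad \cQ=\Bigl(\prod_i\cO_i\Bigr)\Big/\cO,
\]
and $\chi=\prod_i(u^i-\la)$. Since $\cO/\chi\cong\prod_i\cO_i/\chi$, multiplication by $\chi$ is bijective on $\cQ$. So Lemma \ref{transitive} applies to $D_\la$ with $\mathcal R=\cO[\chi^{-1}]$ and $\cM=\cQ$.

\begin{lemma}\label{Poincare}
$H^q(\Omega\otimes\cQ,d_{\nabla^\la})=0$ for $q\geq1$.
\end{lemma}
\begin{proof}
Let $\Omega_{\log}$ be the free $\cO$-module spanned by the forms $\bigwedge_{j\in J}\frac{du^j}{u^j-\la}\otimes\p_l$. For each $k\geq0$ there is an exact sequence of complexes
\[
0\to\chi^k\Omega_{\log}\to\prod_i\chi^k\Omega_{\log}\otimes_\cO\cO_i\to\Omega\otimes\cQ\to0 .
\]
On the $i$-th factor, consider the commutator of $d_{\nabla^\la}$ with the contraction by $(u^i-\la)\p_i$. It acts on a term with $(u^i-\la)^r$, $r\geq k$, as $r+R_i\otimes du^i$, up to higher powers. For large $k$ it is invertible, so the middle complex is acyclic. It remains to prove that $H^q(\Omega_{\log})=0$ for $q\geq2$, for the flat connection $\nabla^\la+k\,d\log\chi$.

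The forms vanishing at $\la=\infty$ constitute a subcomplex $\Omega_0$. The quotient is $\Omega[\la]$, with differential $d_\nabla$ plus terms which lower the degree in $\la$. By the Poincar\'e lemma it has no cohomology in positive degree.

By partial fractions, an element of $\Omega_0^q$ is uniquely of the form
\[
\sum_j\frac{du^j}{u^j-\la}\wedge\alpha_j,
\]
where $\alpha_j\in\Omega^{q-1}$ contains neither $\la$ nor $du^j$. On $\alpha=(\alpha_j)$ the differential is $\delta=-d'+b$. Here $d'\alpha_j$ is the exterior derivative at fixed $u^j$, and $b$ is $C^\infty(U)$-linear.

Translate a point of $U$ to the origin. Let $\sigma$ be the radial homotopy for $-d'$, which on $\alpha_j$ rescales the variables other than $u^j$. For $q\geq2$ we have
\[
\delta\sigma+\sigma\delta=1+T,\qquad T=b\sigma+\sigma b .
\]
On a compact box around the origin, with $|u|=\sum_j|u^j|$ and $\kappa\geq1$, consider the $C^r$-norm
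\[
\|\alpha\|=\sum_{|\gamma|\leq r}\kappa^{-|\gamma|}\sup e^{-\kappa|u|}|\p^\gamma\alpha| .
\]
The norm of $b$ is bounded independently of $\kappa$. The norm of $\sigma$ is $O(\kappa^{-1})$. Indeed, if a derivative falls on the radial vector field, the weights give a factor $\kappa^{-1}$. Otherwise we use $\int_0^1\rho e^{\kappa t\rho}dt\leq\kappa^{-1}e^{\kappa\rho}$ with $\rho=|u|-|u^j|$.

Hence $\sum_l(-T)^l$ converges in every $C^r$-norm on every such box, and $1+T$ is invertible on $\Omega_0^q$ for $q\geq2$. It commutes with $\delta$ and is null-homotopic, so $H^q(\Omega_0)=0$ for $q\geq2$.
\end{proof}

Let $K_i=K\otimes\cO_i$, with differential $\ad D_\la$. A \emph{local deformation at $u^i$} is a series $D_\la+\sum_{N\geq1}\e^NX_N$ of square zero, with $X_N\in K^1_{i,(N)}$. Equivalence is defined by means of $K^0_{i,(N)}$, $N\geq1$. Let $Z=\ker\ad D_0\subset K$, with differential $\ad D_1$.

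\begin{theorem}\label{localisation}
In positive orders the morphism $Z\to\prod_iK_i$ is admissible, and in orders $N\geq2$ it is a quasi-isomorphism. Expanding $\tilde D_\la$ at $\la=u^1,\dots,u^n$ gives a bijection between equivalence classes of deformations of $(D_0,D_1)$ and $n$-tuples of equivalence classes of local deformations.
\end{theorem}
\begin{proof}
The morphism is the composition of the injections $Z\to K[\la]\to\prod_iK_i$. For each of them it suffices to show that the cokernel has no cohomology in degrees $p\geq0$ for $N=1$, and none at all for $N\geq2$. The second cokernel is $K\otimes\cQ$, and the claim follows from Lemmas \ref{transitive} and \ref{Poincare}.

For the first, let $X=\sum_{k\leq r}\la^kX_k\in K^p_{(N)}[\la]$ satisfy $[D_\la,X]\in Z$, with $(p,N)\neq(-1,1)$. Then $[D_0,X_r]=0$. If $r\geq1$, write $X_r=[D_0,Y]$ by \eqref{Darboux}. Adding $[D_\la,\la^{r-1}Y]$ to $X$ lowers $r$. For $r=0$ we have $X\in Z$, as required.

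By \eqref{Darboux}, every deformation is equivalent to one with $\tilde D_0=D_0$. Also, $e^Y$ fixes $D_0$ if and only if $[D_0,Y]=0$. So the classes of deformations form $\Def(Z)$, and Lemma \ref{GMlemma} applies.
\end{proof}

\subsection{The local model}
Fix $i$. Write $I=I_i$, $U'=\prod_{j\neq i}I_j$, $w=u^i-\la$ and $D=D_\la$, and denote $\p_x$ by a prime. Taylor expansion of $u^i=\la+w$ identifies $\cO_i$ with $C^\infty(I\times U')[[w]]$, where $\la\in I$. Functions of $\la$ are constants for all derivations. We assume that $c=c_i(\la)$ has no zeros, and we put $h=1/c$.

\begin{lemma}\label{model}
Let $z=(H_i|_{w=0})^hw$. There are functions $y^1,\dots,y^{n-1}$ on $I\times U'$, which are local coordinates on $U'$, and a basis $\xi,\phi^1,\dots,\phi^{n-1}$ of the odd variables with the following property. If $D^\circ$ is defined by
\begin{equation}\label{Dcirc}
D^\circ z=\xi z'+hz\xi',\qquad D^\circ\xi=\xi\xi',\qquad D^\circ y^a=(\phi^a)',\qquad D^\circ\phi^a=0,
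\end{equation}
then $D-D^\circ$ raises the $z$-degree, that is, the total degree in $z,z',z'',\dots$.
\end{lemma}
\begin{proof}
Let $\cI$ be the ideal generated by $w,w',\dots$. By (a) and (b), $\nabla^\la$ induces a flat torsionless connection on the hypersurface $w=0$. Let $y^a$ be flat coordinates for it, and put $\phi^a=\sum_{j\neq i}(\p_jy^a)\psi^j$. By \eqref{Du}, $D$ preserves $\cI$ and $Dy^a\equiv(\phi^a)'$ modulo $\cI$. Then $D^2=0$ gives $D\phi^a\equiv0$.

Again by \eqref{Du} and (b), $Dw\equiv\xi w'+\beta w$ modulo $\cI^2$, where
\[
\xi=c\,\theta^i+\sum_{k\neq i}G^i_{ik}\theta^k,\qquad \beta=\theta^i_x+\sum_{j\neq i}\sum_k(\p_wG^i_{jk})u^j_x\theta^k ,
\]
with coefficients taken at $w=0$. Since $c\neq0$, the elements $\xi,\phi^a$ form a basis. We have
\[
0=D^2w\equiv(D\xi-\xi\xi')w'+(D\beta-\xi\beta')w\mod\cI^2 .
\]
So $D\xi\equiv\xi\xi'$ modulo $\cI$, and $\gamma=\beta-h\xi'$ satisfies $D\gamma\equiv\xi\gamma'$. As $\gamma$ does not contain $\theta^i_x$,
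\[
\gamma=\sum g_a(\phi^a)'+\sum g_{ab}(y^a)'\phi^b+\sum e_a(y^a)'\xi .
\]
In $D\gamma\equiv\xi\gamma'$, the terms without $\xi$ give $g_{ab}=0$ and $g_a=\p g/\p y^a$ for some function $g$. The coefficient of $\xi(\phi^a)''$ gives $e_a=-g_a$. Thus $\gamma\equiv Dg-\xi g'$, and $z=e^{-g}w$ satisfies $Dz\equiv\xi z'+hz\xi'$ modulo $\cI^2$. Finally, the coefficient of $u^j_x\theta^i$ in $\gamma$ is $A^i_{ij}=-c\,\p_jg$, so we can take $g=-h\log H_i$.
\end{proof}

Let $\cB=C^\infty(I)[z^{(s)},\xi^{(s)}:s\geq0]$. The derivation $\bar D=D^\circ-\xi\p_x$ of $\cB$ is given by
\begin{equation}\label{Dbar}
\begin{aligned}
\bar Dz^{(s)}&=\sum_{j=1}^{s+1}\Bigl[\tbinom sj+h\tbinom s{j-1}\Bigr]\xi^{(j)}z^{(s+1-j)},\\
\bar D\xi^{(s)}&=\sum_{j=1}^s\tbinom sj\xi^{(j)}\xi^{(s+1-j)} .
\end{aligned}
\end{equation}
Put $\cL f=z'f+hzf'$. Consider the complexes $\cS$ and $\cT$ of pairs of elements of $\cB$, whose differentials in degree $p$ are
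\begin{align*}
\cS&\colon\ (X^z,X^\xi)\mapsto\bigl((\bar D-h\xi')X^z-(-1)^p\cL X^\xi,\ (\bar D+\xi')X^\xi\bigr),\\
\cT&\colon\ (X^y,X^\phi)\mapsto\bigl(D^\circ X^y-(-1)^p\p_xX^\phi,\ D^\circ X^\phi\bigr).
\end{align*}
These formulas express $[D^\circ,X]$ through the values of $X$ on $(z,\xi)$ and on a pair $(y^a,\phi^a)$. We denote by $\cS_{m,N}$ and $\cT_{m,N}$ the parts where the derivation $X$ has order $N$ and raises the $z$-degree by $m$. Here $m\geq0$, except for $\cS_{-1,N}$, which consists of the pairs $(X^z,0)$ with $X^z$ of $z$-degree zero.

\begin{lemma}\label{reduction}
The complex $K_{i,(N)}$ has a complete filtration whose associated graded complex has, in degree $p$, the cohomology
\begin{equation}\label{E}
\prod_m\bigoplus_{j\geq0}\Lambda^j[\phi^1,\dots,\phi^{n-1}]\otimes H^{p-j}\bigl(\cS_{m,N+j}\oplus\cT_{m,N+j}^{\oplus(n-1)}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
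Filter first by $m$. The graded complex is $\cC\otimes_{C^\infty(I)}(\cS\oplus\cT^{\oplus(n-1)})$ with differential $\ad D^\circ$, where $\cC$ is the algebra of differential polynomials in $y,\phi$ over $C^\infty(I\times U')$. Refine the filtration by the order of the factor in $\cC$, which takes finitely many values for given $p$ and $N$. The terms of $\ad D^\circ$ in which $\p_x$ acts on $\cC$ raise this order. The other terms form the differential of the tensor product. As in Lemma \ref{transitive}, and by the Poincar\'e lemma on $U'$, the complex $(\cC,D^\circ)$ retracts $C^\infty(I)$-linearly onto $C^\infty(I)\otimes\Lambda[\phi]$.
\end{proof}

\subsection{Cohomology of the local model}

\begin{lemma}\label{weights}
The complex $\cS_{m,N}$ is acyclic if $mh+N$ and $mh+N+1$ have no zeros. In $\cT_{m,N}$, the subcomplex of the $X^y$ is acyclic if $mh+N$ has no zeros, and the quotient complex of the $X^\phi$ is acyclic if $mh+N-1$ has no zeros.
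\end{lemma}
\begin{proof}
Take a monomial of $z$-degree $k$ and order $r$, containing $\xi$ to the power $e\in\{0,1\}$. By \eqref{Dbar}, the operator $[\bar D-\mu\xi',\p/\p\xi']$ multiplies it by $kh+r+e-\mu$. The operator $[D^\circ,\p/\p\xi']$ multiplies it by $kh+r$. Under our assumptions these null-homotopic operators are invertible on the respective components.
\end{proof}

\begin{lemma}\label{scalar}
Suppose that $c$ takes no value in $\Sigma$, and let $N\geq1$.
\begin{itemize}
\item[(1)] For $m\geq0$, the complexes $\cS_{m,N}$ and $\cT_{m,N}$ have $H^1=0$. They have $H^{-1}=H^0=0$ if $N\geq2$. If $c>0$, they also have $H^0=0$ for $N=1$.
\item[(2)] The complex $\cS_{-1,N}$ has $H^{-1}=H^0=0$. Its $H^1$ is zero for $N\geq3$. For $N=1,2$ it consists of the elements $X^z=b(\la)\xi^{(N+1)}$ with $(h-N)b=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The complex $\cS_{-1,N}$ starts in degree $1$, with the multiples of $\xi^{(N+1)}$. We have
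\[
(\bar D-h\xi')\xi^{(N+1)}=(N-h)\xi'\xi^{(N+1)}+\cdots .
\]
The remaining terms vanish for $N\leq2$. For $N\geq3$ they contain $\xi''\xi^{(N)}$ with the non-zero coefficient $(N+1)(N-2)/2$. This proves (2).

For $m=0$, Lemma \ref{weights} leaves only the components $X^\phi$ of $\cT_{0,1}$. They are spanned by $1,\xi',\xi\xi'',\xi\xi'\xi''$. Since $D^\circ\xi'=\xi\xi''$, we get $H^0=H^1=0$.

Let $m\geq1$. By continuity, $c$ is either positive, or an irrational constant, or satisfies $c\leq-\frac12$ and $c\neq-1$ everywhere. In the first two cases both complexes are acyclic by Lemma \ref{weights}. In the third case $-2\leq h<0$, and that lemma applies for $N\geq2m+2$. So assume that we are in the third case and that $N\leq2m+1$.

Consider the exact sequence of coefficients
\begin{equation}\label{seq1}
0\to\cB\to\cB[z^{-1}]\to\cP\to0 .
\end{equation}
Over $\cB[z^{-1}]$, $D^\circ$ has the form \eqref{hydro} in one variable, with $\psi=hz\xi$ and $\Gamma=(c-1)/z$. By Lemma \ref{transitive}, our complexes with coefficients in $\cB[z^{-1}]$ are acyclic for $N\geq2$, and have $H^1=0$ for $N=1$. It therefore suffices to prove that $H^{-1}=H^0=0$ with coefficients in $\cP$.

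A monomial of $z$-degree $k$ which contains negative powers of both $z$ and $z'$ has order at least $2k+2$. Since $N\leq2m+1$, no such monomial can occur in our complexes. Hence we may replace $\cP$ by $\cP[1/z']$. If $f$ does not contain $z$ and $b\geq1$, then
\begin{align*}
\cL(z^{-b}f)&=(1-hb)z'z^{-b}f+hz^{1-b}f',\\
\p_x(z^{-b}f)&=-bz'z^{-b-1}f+z^{-b}f' .
\end{align*}
As $h<0$, the operator $\cL$ is bijective on $\cP[1/z']$. So the complex $\cS$ with these coefficients is acyclic.

The operator $\p_x$ is injective on $\cP[1/z']$, and the elements $z^{-1}f$ form a complement to its image. So $\cT$ has $H^{-1}=0$. Since $D^\circ\equiv\bar D-\xi'$ modulo the image of $\p_x$, a class in $H^0$ is an element $f\in C^\infty(I)[(z')^{\pm1},z'',\dots]$, of $z$-degree $m+1$ and order $N$, such that
\[
(\bar D-\xi')(z^{-1}f)=0\quad\text{in }\cP[1/z'].
\]
Fix a value of $\la$ at which $f\neq0$. The coefficient of $\xi'$ gives $mh+N=1$. The form of $f$ gives $N\geq m+1$, so $h\leq-1$. If the highest derivative in $f$ were $z^{(s)}$ with $s\geq2$, the coefficient of $\xi^{(s)}$ would be $(1+hs)z^{-1}z'\,\p f/\p z^{(s)}\neq0$. Hence $f$ is a multiple of $(z')^{m+1}$. Then $N=m+1$ and $h=-1$, which is excluded.
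\end{proof}

Let $\ev$ be the homomorphism which sets all $z^{(s)}$, $(\phi^a)^{(s)}$ and $(y^a)^{(s+1)}$ to zero and evaluates at a fixed point of $U'$. It commutes with $\p_x$ and $D$. The formula $\pi(X)=\ev(Xz)$ defines a morphism of complexes $\pi\colon K_{i,(N)}\to\cS_{-1,N}$.

\begin{proposition}\label{cohomology}
Suppose that $c$ takes no value in $\Sigma$. Then $\pi$ is injective on $H^1(K_{i,(N)})$ for all $N\geq1$. Moreover $H^0(K_{i,(N)})=0$ for $N\geq2$, and also for $N=1$ if $c>0$.
\end{proposition}
\begin{proof}
For $p=0$ and the stated values of $N$, the space \eqref{E} vanishes by Lemma \ref{scalar}. The proof of Lemma \ref{reduction} applies to $\ker\pi$, and gives \eqref{E} without the summand $m=-1$, $j=0$. For $p=1$ this vanishes by Lemma \ref{scalar}. Hence $H^1(\ker\pi)=0$.
\end{proof}

\subsection{Classification of deformations}
For positive exponents, Lemma \ref{model} can be refined to a normal form of Poincar\'e-Dulac type.

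\begin{lemma}\label{normal}
Let $c>0$. After a change of the generators which does not affect $z$ modulo $w^2$, we have
\begin{equation}\label{nf}
Dz=\xi z'+hz\xi',\quad D\xi=\xi\xi',\quad Dy^a=(\phi^a)'+F^a\xi',\quad D\phi^a=-F^a\xi\xi' .
\end{equation}
Here $F^a=\sum_{m\geq1}F^a_m(\la)z^m$, and $F^a_m$ vanishes wherever $|c-m|\geq\frac12$. The vector field $R_i$ vanishes at a point with $u^i=\la$ if and only if $c(\la)=1$ and $F^a_1(\la)=0$ for all $a$.
\end{lemma}
\begin{proof}
Let $T^a_m$ be the derivation with $y^a\mapsto z^m\xi'$ and $\phi^a\mapsto-z^m\xi\xi'$, and let $Y^a_m$ be the one with $y^a\mapsto z^m$ and $\phi^a\mapsto z^m\xi$. Both annihilate the other generators. The $T^a_m$ are $\ad D^\circ$-closed, their mutual brackets vanish, and
\begin{equation}\label{T}
[D^\circ,Y^a_m]=(mh-1)T^a_m .
\end{equation}

Consider \eqref{E} with $p=1$, $N=0$ and $m\geq1$. By Lemma \ref{weights}, only the components $X^\phi$ of $\cT_{m,0}$ contribute. These are the multiples of $z^m\xi\xi'$. So for this $m$ the $T^a_m$ span $H^1(\ad D^\circ)$ in order zero over $C^\infty(I)$.

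Suppose that $D$ has the form \eqref{nf} up to terms which raise the $z$-degree by at least $m$. The first of these terms is $\ad D^\circ$-closed. Hence it equals $\sum_aF^a_mT^a_m+[D^\circ,Y]$, where $Y\in K^0_{i,(0)}$ raises the $z$-degree by $m$. By \eqref{T} and a cut-off in $\la$, we can make $F^a_m$ vanish where $|c-m|\geq\frac12$. Conjugation by $e^Y$ removes the coboundary. These conjugations converge $z$-adically to a change of coordinates and of the basis of odd variables. This proves \eqref{nf}.

Write \eqref{nf} in the form \eqref{hydro}. The components of $\psi$ are $hz\xi$ and $\phi^a+F^a\xi$, and the non-zero Christoffel symbols are
\[
\Gamma^z_{zz}=\frac{c-1}z,\qquad \Gamma^{y^a}_{zz}=-\frac{c\,\p_zF^a}z .
\]
The residue $R_i\otimes du^i$ of $\nabla^\la$ thus equals $\bigl((c-1)\p_z-c\sum_aF^a_1\p_{y^a}\bigr)\otimes dz$, which gives the last statement.
\end{proof}

\begin{theorem}\label{classification}
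Suppose that no exponent $c_i$ takes a value in the set $\Sigma$ of \eqref{Sigma}. Then the equivalence classes of deformations of $(D_0,D_1)$ are in bijection with the collections of smooth functions $B_i(u^i)$, $C_i(u^i)$, $i=1,\dots,n$, such that
\begin{equation}\label{constraints}
B_iR_i=0,\qquad (2c_i-1)C_i=0 .
\end{equation}
These functions are determined by the roots of the symbol:
\begin{equation}\label{roots}
\begin{aligned}
\la_i&=u^i+H_i^{-1}B_i\,\zeta+O(\zeta^2),\\
\la_i&=u^i+H_i^{-2}C_i\,\zeta^2+O(\zeta^3)\quad\text{where } c_i=\tfrac12 .
\end{aligned}
\end{equation}
For arbitrary exponents, let $J$ be the set of indices $i$ such that $c_i>0$ everywhere. Then any functions $B_i,C_i$, $i\in J$, satisfying \eqref{constraints} are realised by a deformation which is locally trivial at $u^j$ for all $j\notin J$.
\end{theorem}
\begin{proof}
By Theorem \ref{localisation} we can treat each index separately. If $c<0$ avoids $\Sigma$, then $H^1(K_{i,(N)})=0$ for all $N\geq1$, by Proposition \ref{cohomology} and Lemma \ref{scalar}(2). So every local deformation is trivial, in agreement with \eqref{constraints}.

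Let $c>0$, and use the generators of Lemma \ref{normal}. For functions $B(\la)$, $C(\la)$ satisfying \eqref{constraints}, define $D^{B,C}$ by
\begin{equation}\label{DBC}
D^{B,C}z=\xi z'+h\bigl(z\xi'+\e B\xi''+\e^2C\xi'''\bigr)
\end{equation}
and by \eqref{nf} on the other generators. Its square annihilates $\xi$. It annihilates $z$ by Lemma \ref{scalar}(2), since $(h-1)B=(h-2)C=0$. It annihilates $y^a$ and $\phi^a$ because $BF^a=CF^a=0$, by Lemma \ref{normal}. So $D^{B,C}$ is a local deformation.

We claim that the cocycles in \eqref{DBC} exhaust $H^1$ in positive orders. By Proposition \ref{cohomology} and Lemma \ref{scalar}(2), only order one needs attention. Let $X\in K^1_{i,(1)}$ be a cocycle, with $\pi(X)=b\xi''$ and $(h-1)b=0$. For degree reasons, $\ev(Xy^a)=b_1\xi''$ and $\ev(X\phi^a)=b_2\xi\xi''$. Applying $\ev$ to $[D,X]y^a=0$ gives
\[
(b_1+b_2)(\xi'\xi''+\xi\xi''')-bF^a_1\xi'\xi''=0 .
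\]
Hence $bF^a_1=0$ for all $a$, and $bR_i=0$ as claimed.

Now suppose that a local deformation agrees with some $D^{B,C}$ in orders less than $N$. The difference in order $N$ is a cocycle. By the claim, it is removed by an equivalence of order $N$, together with a change of $B$ if $N=1$ or of $C$ if $N=2$. By induction, every local deformation is equivalent to some $D^{B,C}$.

Up to an invertible factor, the determinant of the symbol of $D^{B,C}$ is
\[
z+B(\la)\zeta+C(\la)\zeta^2,\qquad z=H_i^h(u^i-\la)+O\bigl((u^i-\la)^2\bigr).
\]
We have $h=1$ on the support of $B$ and $h=2$ on the support of $C$. This gives \eqref{roots} with $B_i=B$ and $C_i=C$. By Section \ref{secsymbols}, different pairs $(B,C)$ give inequivalent deformations.

For the last statement, apply Theorem \ref{localisation} to the local deformations \eqref{DBC} for $i\in J$ and to the trivial ones for $j\notin J$.
\end{proof}

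\begin{remark}
For an ordinary bi-Hamiltonian structure $B_i=0$, and the $C_i$ are the central invariants of \cite{DLZ06,DLZ08} up to constant factors. Together with the existence theorem of \cite{CPS}, this shows that every generalised deformation of such a structure is equivalent to an ordinary one.
\end{remark}

\subsection{Exceptional exponents}
For a constant $c\neq0$ consider the pencil
\begin{equation}\label{example}
D_\la u^i=(u^i-\la)\theta^i_x+c\,u^i_x\theta^i,\qquad D_\la\theta^i=c\,\theta^i\theta^i_x .
\end{equation}
It comes from the bi-flat F-manifold with $A^i_{jk}=0$, with $\nu=c$, and all its exponents equal $c$.

\begin{theorem}\label{exceptional}
Suppose that $n=2$ and $c=-1$, or that $n=1$ and $c$ is a rational number in $(-\frac12,-\frac13]$. Then, for infinitely many $N$, the pencil \eqref{example} has a family of pairwise inequivalent deformations which are trivial modulo $\e^N$ and depend on an arbitrary function of $u^1$. In particular, the classification of Theorem \ref{classification} fails.
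\end{theorem}
\begin{proof}
At $u^1$ the pencil is exactly $D^\circ$, with $z=u^1-\la$ and $\xi=c\,\theta^1$. By Theorem \ref{localisation} and Lemma \ref{GMlemma}, it suffices to construct local deformations at $u^1$ which start in order $N$ and whose leading terms have distinct classes in $H^1$.

\emph{The case $c=-1$.} For $k\geq1$, \eqref{Dbar} gives
\begin{equation}\label{pole}
D^\circ\frac{(z')^{k+1}}z=\p_x\frac{\xi(z')^{k+1}}z-(k+1)(z')^k\xi'',
\end{equation}
and also $D^\circ\bigl((z')^k\xi''\bigr)=\p_x\bigl((z')^k\xi\xi''\bigr)$. So for any function $E(\la)$ we obtain a local deformation by keeping $D^\circ z$, $D^\circ\xi$ and setting
\[
\tilde Dy=\phi'+\e^{k+1}E\,(z')^k\xi'',\qquad \tilde D\phi=-\e^{k+1}E\,(z')^k\xi\xi'' .
\]
Suppose that its leading term is exact. Fixing $y$ and setting $\phi=0$, we see that it is exact in $\cT_{k,k+1}$. By \eqref{pole}, there is then $f\in\cB$ such that $E(z')^{k+1}/z+f$ is the component $X^y$ of a cocycle of degree zero of $\cT$ over $\cB[z^{-1}]$. By Lemma \ref{transitive} this cocycle is exact, so $E(z')^{k+1}/z+f\in\p_x\cB[z^{-1}]$. Substituting $z=x$ and taking the residue at $x=0$, we get $E=0$.

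\emph{The case $-3\leq h<-2$.} Let $\mathfrak b$ consist of the elements of the complexes $\cS_{m,N}$, with $N=-mh$ a positive even integer, whose components contain neither $\xi$ nor $\xi'$. By the weights computed in Lemma \ref{weights}, $\mathfrak b$ is a differential graded Lie subalgebra. On it, $\bar D-h\xi'$ and $\bar D+\xi'$ both reduce to the part $\bar D_+$ of $\bar D$ which does not involve $\xi'$.

We have $\bar D_+z=0$ and $\bar D_+z^{(s)}=hz\xi^{(s+1)}+\cdots$ for $s\geq1$. After inverting $z$, the elements $z^{(s)}$ and $\bar D_+z^{(s)}$, $s\geq1$, are therefore free generators, and $\mathfrak b$ becomes acyclic. With coefficients in $\cP[1/z']$ it is also acyclic, since $\cL$ is bijective. Put $\cP_2=\cP[1/z']/\cP$. By \eqref{seq1} and the sequence defining $\cP_2$,
\[
H^p(\mathfrak b)\cong H^{p-2}(\mathfrak b_2),
\]
where $\mathfrak b_2$ is the same complex with coefficients in $\cP_2$. The same two sequences identify $H^1(\cS_{m,N})$ with the space of cocycles of degree $-1$ with coefficients in $\cP_2$. Hence $H^1(\mathfrak b)\to H^1(\cS)$ is injective.

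A monomial in $\mathfrak b_2$ contains $z^{-b_0}(z')^{-b_1}$ with $b_0,b_1\geq1$. If its $z$-degree is $k$, its order is $2k+2b_0+b_1+r$, where $r\geq0$ is contributed by the factors $z^{(s+1)}$ and $\xi^{(s)}$ with $s\geq2$. A negative power of $z''$ would force the order to be at least $3k+6$. Since $N\leq3m$, we may invert $z''$.

The operators $\bar D_+$ and $\cL$ do not decrease $r$. The part of $\bar D_+$ which preserves $r$ annihilates $z,z',z''$, and for $s\geq2$ it maps $z^{(s+1)}$ to
\[
\tfrac12(s+1)(2+hs)\,z''\xi^{(s)}+(\text{terms with lower derivatives of }\xi).
\]
As $2+hs\neq0$, these images and the $z^{(s+1)}$ are again free generators. So the subcomplex $r>0$ is acyclic.

The quotient is spanned by the monomials $[b_0,b_1]=z^{-b_0}(z')^{-b_1}(z'')^{k+b_0+b_1}$, and its differential is
\[
\cL[b_0,b_1]=(1-hb_0)[b_0,b_1-1]-hb_1[b_0-1,b_1+1],
\]
where a symbol with a zero entry is zero. Write $N=2m+2t$. In degree $-1$ we have $2b_0+b_1=2t-1$, so $1\leq b_0\leq t-1$. In degree $0$ we have $2b_0+b_1=2t-2$, so $1\leq b_0\leq t-2$. Since $1-hb_0\neq0$, the map $\cL$ is surjective, with kernel of rank one for $t\geq2$.

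Thus $H^2(\mathfrak b)=0$, and $H^1(\mathfrak b_{(N)})\cong C^\infty(I)$ whenever $N=-mh$ is even and $N\geq2m+4$. There are infinitely many such $N$. Since $H^2(\mathfrak b)=0$, each class extends to a local deformation.
\end{proof}

\subsection{Deformations of the principal hierarchy}

\begin{theorem}\label{hierarchy}
Let $(\tilde D_0,\tilde D_1)$ be a deformation such that, for each $i$, either $c_i>0$ or the local deformation at $u^i$ is trivial. Then the derivations $X_v$ of Lemma \ref{flows} extend to pairwise commuting generalised bi-Hamiltonian systems
\[
\tilde X_v=X_v+\sum_{N\geq2}\e^{N-1}X_{v,N},\qquad X_{v,N}\in K^0_{(N)} .
\]
If $c_i>0$, the matrix $M$ of $\tilde X_v$ has an eigenvalue
\begin{equation}\label{eigen}
v^i+\frac{\p_iv^i}{1+c_i}(\la_i-u^i)+O\bigl((\la_i-u^i)^2\bigr).
\end{equation}
If the exponents avoid $\Sigma$, every deformation satisfies the hypothesis, and $\tilde X_v$ is the only extension of $X_v$ commuting with $\tilde D_0$ and $\tilde D_1$.
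\end{theorem}
\begin{proof}
We may assume that $\tilde D_0=D_0$. Restrict $Z\to\prod_iK_i$ to orders $\geq2$, and equip both sides with the differential $\ad\tilde D_\la$. By Theorem \ref{localisation} and the filtration by the order, this map is a quasi-isomorphism.

We first extend $X=X_v$ to a cocycle $X^{(i)}\in K_i$. If $c_i>0$, then $X=[D_\la,Y]$ by Proposition \ref{cohomology}, and we put $X^{(i)}=[\tilde D_\la,Y]$. Otherwise we fix $g_i$ with $\tilde D_\la=g_iD_\la g_i^{-1}$, and we put $X^{(i)}=g_iXg_i^{-1}$. Apply \eqref{cone} to $a=[\tilde D_1,X]$ and $b=(X-X^{(i)})_i$. Then $\tilde X=X-a'$ commutes with $\tilde D_0$ and $\tilde D_1$, and in $K_i$ it differs from $X^{(i)}$ by a coboundary. By \eqref{Darboux}, applied order by order, $\tilde X$ is a generalised bi-Hamiltonian system.

The commutator of two such extensions has order $\geq2$. It is exact in each $K_i$, because the corresponding $X^{(i)}$ either are exact or commute by Lemma \ref{flows}. So it is exact in $Z$. But $Z^{-1}_{(N)}=0$ for $N\geq2$ by \eqref{Darboux}, so the commutator vanishes.

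If the exponents avoid $\Sigma$, the hypothesis holds by the proof of Theorem \ref{classification}. Moreover $H^0(Z_{(N)})=0$ for $N\geq2$, by Theorem \ref{localisation} and Proposition \ref{cohomology}. The leading term of the difference of two extensions is a cocycle in some $Z^0_{(N)}$, $N\geq2$, so it is zero.

Finally, let $c_i>0$, and conjugate $\tilde D_\la$ to the form \eqref{DBC}. Then $\tilde X$ becomes $[D^{B,C},\tilde Y]$ for some $\tilde Y$ of degree $-1$. With $f=\tilde Y\xi$, we obtain
\[
\tilde Xz=fz'+h\bigl(zf'+\e Bf''+\e^2Cf'''\bigr)\equiv f_0z'+h(z+B\zeta+C\zeta^2)f'\mod\mathfrak m^2,
\]
where $f_0\in\cO_i$ is the leading term of $f$. The last bracket vanishes at $\la=\la_i$. So $f_0|_{\la=\la_i}$ is an eigenvalue of $M$. At $\e=0$, the coefficient of $u^i_x$ in $\tilde Xz$ gives $v^i\p_iz=f_0\p_iz+hz\,\p_if_0$. Hence
\[
f_0=v^i-\frac{\p_iv^i}{1+c_i}\,w+O(w^2),
\]
and \eqref{eigen} follows.
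\end{proof}

\begin{corollary}\label{biflat}
Consider a semisimple bi-flat F-manifold, with the constants $\delta_i$ of \eqref{delta}.
\begin{itemize}
\item[(1)] Suppose that $\nu-\delta_i\notin\Sigma$ for all $i$. The deformations of the structure with parameter $\nu$ are classified by one arbitrary function of $u^i$ for each $i$ such that either $\nu=\delta_i+\frac12$, or $\nu=\delta_i+1$ and $A^j_{ji}=0$ for all $j\neq i$. The principal hierarchy extends uniquely to each deformation.
\item[(2)] Let $\delta$ be any of the numbers $\delta_1,\dots,\delta_n$. The principal hierarchy has a deformation by commuting generalised bi-Hamiltonian systems with one arbitrary function $C_i(u^i)$ for each $i$ with $\delta_i=\delta$. It is not Miura-trivial unless all these functions vanish.
\end{itemize}
\end{corollary}
\begin{proof}
The zero set of $R_i$ is a union of hypersurfaces $u^i=\mathrm{const}$, by Lemma \ref{normal}, and it is invariant under $e$. So it is empty or equal to $U$. Now (1) follows from \eqref{delta} and Theorems \ref{classification} and \ref{hierarchy}.

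For (2), take $\nu=\delta+\frac12$, and use the last statement of Theorem \ref{classification} together with Theorem \ref{hierarchy}. By \eqref{roots} and \eqref{eigen}, non-triviality follows if at each point some flow of the principal hierarchy has $\p_iv^i\neq0$. A flat vector field $v$ satisfies $\p_iv^i=-\sum_kA^i_{ik}v^k$. If this vanishes at a point for all flat $v$, then all $A^i_{ik}$ vanish there. In that case the flow given by $\nabla v=e\circ$ has $\p_iv^i=1$ at that point.
\end{proof}

For example, take \eqref{example} with $n=1$ and $c=1$. For every function $B$ we obtain a conservation law
\[
u_t=\p_x\bigl(u^2+\e B(u)u_x+O(\e^2)\bigr)
\]
which inherits all the symmetries $u_s=v(u)u_x$ of the Hopf equation, to all orders in $\e$. This is the existence part of the conjectural classification of viscous conservation laws in \cite{ALM}.

\section{Conclusions}
We have reduced the deformation theory of an arbitrary semisimple generalised bi-Hamiltonian structure to local problems, and solved these problems for exponents outside $\Sigma$. For a bi-flat F-manifold the constant $\nu$ is arbitrary in the dispersionless limit, but dispersion of KdV type selects the values $\nu=\delta_i+\frac12$. Some questions remain open.
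\begin{itemize}
\item For constant exponents outside $(-\frac13,0]$, Theorems \ref{classification} and \ref{exceptional} determine exactly which values must be excluded from the classification. The rational numbers in $(-\frac13,0]$ are not settled. For exponents in $\Sigma$ we also have no complete list of local deformations.
\item It is natural to ask whether the homogeneous double ramification hierarchies of \cite{ABLR} are Miura-equivalent to hierarchies of Corollary \ref{biflat}.
\item The computations of \cite{AL18} suggest that there are integrable deformations with $n$ functional parameters even when the $\delta_i$ are distinct. Corollary \ref{biflat} provides these parameters for one value of $\delta$ at a time, and a different argument is needed to combine them.
\end{itemize}

\end{document}
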